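\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof that John boundaries are removable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{1}

Let $K$ be a closed set in the plane, with complement $K^c$. We call $K$ \emph{removable for $W^{1,2}$} if membership in $W^{1,2}(K^c)$ and continuity on $\R^2$ together imply membership in $W^{1,2}(\R^2)$. A compact set with this property is also holomorphically removable: the only homeomorphisms of the sphere which are holomorphic off the set are the M\"obius maps. This is what makes the notion useful in complex dynamics. (For the converse implication, deduced from recently announced results on circle domains, see \cite{N3}.)

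Write $\sigma$ for chordal distance. A domain $\Omega\subset\Cb$ is a \emph{John domain} if there are $z_0\in\Omega$ and $\varepsilon>0$ such that each $z_1\in\Omega$ is joined to $z_0$ by an arc $\gamma\subset\Omega$ with
\[
\sigma(w,\partial\Omega)\ge\varepsilon\,\sigma(w,z_1),\qquad w\in\gamma .
\]
Our purpose is to give a short and elementary proof of the following theorem of Jones \cite{J}.

\begin{theorem}
The boundary of every John domain is removable for $W^{1,2}$.
\end{theorem}

If $\infty\in\partial\Omega$, the theorem refers to the finite part of the boundary. As in \cite{J}, the domain may have any connectivity, and nothing is assumed about the other components of $\Cb\setminus\partial\Omega$. We also recover the application to mappings.

\begin{corollary}
Let $\Omega$ be a John domain. A homeomorphism of $\Cb$ which is $A$-quasiconformal off $\partial\Omega$ is $A$-quasiconformal on $\Cb$. In particular, $\partial\Omega$ is holomorphically removable.
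\end{corollary}

The proof in \cite{J} uses conformal mapping, logarithmic capacity, a decomposition into quasidisks, and a reduction to simply connected domains. The simplest proof we know in the literature is that of Jones and Smirnov \cite{JS}, who treat more general domains by proving absolute continuity on almost every line $L$. They cover $K\cap L$ by shadows of small Whitney squares and replace a segment of $L$ by a path making finitely many detours into $\Omega$. The detours must be selected and spliced so that no square is counted too often, after which one passes to a limit. Versions of this construction appear in \cite{N1,NY}.

We keep two ingredients of \cite{JS}: the means of $f$ over Whitney squares, and an application of Fubini's theorem. We also use the reduction of absolute continuity to the statement that $f(K\cap L)$ has length zero. This is a form of the Banach--Zarecki theorem, and it was used for removability by Ntalampekos \cite[Proposition 5.3 and Lemma 6.4]{N1}. Our contribution is to dispense with the shadows and the whole construction of detours. The Whitney squares in a cone about $L$ form a graph on which the means of $f$ have finite total variation. For such a function on a connected graph, even the \emph{closure} of the range has length zero (Lemma \ref{graph}). The John arcs then serve only to show that squares lie in the same component, and it no longer matters how the arcs overlap.

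The argument needs less than a John domain. Put $d(w)=\dist(w,K)$. Call $z\in K$ a \emph{John point} if there are $\eta,r>0$ such that, for each $\rho\in(0,r)$, the circles $|w-z|=\rho$ and $|w-z|=r$ are joined by an arc $\gamma\subset K^c$ with
\begin{equation}\label{cone}
d(w)\ge\eta\,|w-z|,\qquad w\in\gamma .
\end{equation}
The constants may depend on $z$. Below, $|\cdot|$ denotes Lebesgue measure on the line or in the plane. Theorem 1 will follow from

\begin{theorem}
Let $K\subset\R^2$ be a closed set all of whose points are John points. Then $|K|=0$. If $f$ is continuous on $\R^2$, $f\in W^{1,1}_{\loc}(K^c)$, and $\nabla f$ is integrable on bounded subsets of $K^c$, then $f\in W^{1,1}_{\loc}(\R^2)$.
\end{theorem}

For boundaries of John domains, removability for $W^{1,1}$ is already known; see \cite{JS,LMMN}.

Section 2 lists the three textbook facts on which the proof depends. Section 3 contains the lemma on graphs, and Section 4 applies it to lines. Theorems 2 and 1 are proved in Sections 5 and 6. Section 7, which is not needed for the theorems, shows that the same lemma gives the planar shadow criterion of \cite{JS}.

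\section{Background Facts}

We may assume $K\ne\emptyset$. The side length of a square $Q$ is $\ell(Q)$, the mean of $f$ over $Q$ is $f_Q$, and $Q^*$ is the concentric square of side $\frac98\ell(Q)$. The letter $C$ denotes absolute constants.

\medskip
\noindent\textbf{Whitney squares} \cite[Chapter VI, \S1]{S}. The set $K^c$ is the union of countably many closed dyadic squares $Q$, with disjoint interiors, such that
\begin{equation}\label{whitney}
\ell(Q)\le d(w)\le 8\,\ell(Q),\qquad w\in Q .
\end{equation}
A compact subset of $K^c$ meets only finitely many of them. Each square touches at most $144$ others, and the sides of touching squares have ratio at most $4$. The squares $Q^*$ lie in $K^c$, and no point lies in more than $144$ of them.

\medskip
\noindent\textbf{Poincar\'e's inequality} \cite[(7.45)]{GT}. If $f$ is in $W^{1,1}$ on a square $Q$, then
\[
\iint_Q|f-f_Q|\le C\ell(Q)\iint_Q|\nabla f| .
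\]

\medskip
\noindent\textbf{Absolute continuity on lines} \cite[Theorem 2.1.4]{Z}. A continuous function $f$ on an open set $U$ belongs to $W^{1,1}_{\loc}(U)$ if and only if it is locally absolutely continuous on $L\cap U$ for almost every horizontal and almost every vertical line $L$, and its partial derivatives are locally integrable on $U$. These are then its weak derivatives. (The usual statement concerns a representative of $f$. On almost every line the two agree identically, both being continuous there.)

\section{A Lemma on Graphs}

This section holds the main point of the proof. The computation is modelled on the familiar way of measuring a neighborhood of a linear set by means of its gaps; see \cite[\S3.2]{F}.

\begin{lemma}\label{graph}
Let $a$ be a real function on the vertices of a countable connected graph, and suppose that
\[
\sum_{\text{\rm edges }vv'}|a(v)-a(v')|<\infty .
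\]
Then the closure of the range of $a$ has length zero.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and let $I_v$ be the open interval of length $\delta$ centered at $a(v)$. Then
\[
|I_v\setminus I_{v'}|=\min\bigl(\delta,|a(v)-a(v')|\bigr).
\]
List the vertices of a finite connected subgraph so that each $v$ after the first is adjacent to an earlier vertex $v'$. Adding $I_v$ to the earlier intervals increases the length of their union by at most $|I_v\setminus I_{v'}|$, and no edge $vv'$ is used twice. Hence
\[
\Bigl|\bigcup_v I_v\Bigr|\le\delta+\sum_{\text{edges }vv'}\min\bigl(\delta,|a(v)-a(v')|\bigr).
\]
The graph is an increasing union of finite connected subgraphs, so the same bound holds for the union over all vertices. That union contains the closure of the range of $a$. By dominated convergence, the right side tends to $0$ as $\delta\to0$.
\end{proof}

\section{An Estimate on Lines}

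\begin{proposition}\label{lines}
Let $K$ be as in Theorem 2. Suppose $f:\R^2\to\R$ is continuous, $f\in W^{1,1}_{\loc}(K^c)$, and $\nabla f\in L^1(K^c)$. Then $|f(K\cap L)|=0$ for almost every horizontal line $L$.
\end{proposition}

\begin{proof}
For each Whitney square $Q$ set
\[
a(Q)=f_{Q^*},\qquad b(Q)=\frac1{\ell(Q)}\iint_{Q^*}|\nabla f| .
\]
If $Q_1$ and $Q_2$ touch, then $Q_1^*\cap Q_2^*$ contains a square $S$ of side $\frac18\min_i\ell(Q_i)$. Poincar\'e's inequality gives
\[
|f_S-a(Q_i)|\le\frac1{|S|}\iint_{Q_i^*}|f-a(Q_i)|\le Cb(Q_i),
\]
and so
\begin{equation}\label{edge}
|a(Q_1)-a(Q_2)|\le C\bigl(b(Q_1)+b(Q_2)\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 1. A null set for almost every line.}
For a line $L$ and an integer $M\ge1$, let $G(L,M)$ be the graph whose vertices are the Whitney squares with
\[
\dist(Q,L)\le M\ell(Q),
\]
two of them being adjacent when they touch. Let $L_y$ be the horizontal line at height $y$. A given $Q$ is a vertex of $G(L_y,M)$ exactly when $y$ lies in an interval of length $(2M+1)\ell(Q)$. Therefore
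\[
\int_\R\ \sum_{Q\in G(L_y,M)}b(Q)\,dy=(2M+1)\sum_Q\iint_{Q^*}|\nabla f|\le CM\iint_{K^c}|\nabla f|<\infty .
\]
So for almost every $y$, the sum on the left is finite for all $M$. Fix such a line $L=L_y$.

Each square has at most $144$ neighbors. By \eqref{edge}, Lemma \ref{graph} thus applies to the function $a$ on every component $H$ of every $G(L,M)$. There are only countably many such $H$, so the set
\[
N=\bigcup_H\overline{a(H)}
\]
has length zero.

\medskip
\noindent\textbf{Step 2. The set $N$ contains $f(K\cap L)$.}
Let $z\in K\cap L$. Take arcs $\gamma_k$ satisfying \eqref{cone} which join points $w_k\to z$ to the circle $|w-z|=r$, and fix an integer $M\ge8/\eta$. If a Whitney square $Q$ meets $\gamma_k$ at $w$, then by \eqref{cone} and \eqref{whitney},
\[
\dist(Q,L)\le|w-z|\le d(w)/\eta\le M\ell(Q).
\]
The squares meeting $\gamma_k$ are therefore vertices of $G(L,M)$. They form a finite closed cover of the connected set $\gamma_k$, so they lie in a single component.

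The outer endpoints of the $\gamma_k$ belong to the compact subset $\{|w-z|=r,\ d(w)\ge\eta r\}$ of $K^c$, so infinitely many of them lie in the same square. Passing to a subsequence, we may thus assume that the component is the same one, $H$, for every $k$. Let $Q_k\in H$ contain $w_k$. Since $\ell(Q_k)\le d(w_k)\to0$, the squares $Q_k^*$ shrink to $z$. By continuity $a(Q_k)\to f(z)$, and hence $f(z)\in\overline{a(H)}\subset N$.
\end{proof}

\section{Proof of Theorem 2}

First apply Proposition \ref{lines} to a smooth, compactly supported function which equals the coordinate $x$ on a given disk $B$. We find that $K\cap B\cap L$ has length zero for almost every horizontal $L$. By Fubini's theorem, $|K|=0$.

Now let $f$ be as in the theorem. We may take $f$ real. The conclusion is local, so after multiplying by a smooth cutoff we may also assume $\nabla f\in L^1(K^c)$. Let $g=|\nabla f|$ on $K^c$ and $g=0$ on $K$. Almost every horizontal line $L$ has these three properties:
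\begin{enumerate}
\item[(i)] $g$ is integrable on $L$;
\item[(ii)] $f$ is locally absolutely continuous on $L\setminus K$, with derivative at most $g$ in modulus almost everywhere;
\item[(iii)] $|f(K\cap L)|=0$.
\end{enumerate}
Let $I$ be an open segment of such a line, with endpoints $p$ and $q$. For each component $J$ of $I\setminus K$, property (ii) shows that $f(J)$ is an interval of length at most $\int_Jg$. The set $f(I)$ is an interval whose closure contains $f(p)$ and $f(q)$. Hence
\[
|f(p)-f(q)|\le|f(I)|\le|f(K\cap L)|+\sum_J|f(J)|\le\int_Ig .
\]
Thus $f$ is absolutely continuous on $L$, with $|f_x|\le g$ almost everywhere. Interchanging the coordinates gives the same for vertical lines. Since $g\in L^1(\R^2)$, we conclude that $f\in W^{1,1}_{\loc}(\R^2)$. \qed

\section{Proof of Theorem 1}

Let $\Omega$ be a John domain and $K=\partial\Omega\cap\R^2$. We check that each $z\in K$ is a John point. Choose $r>0$ so that the disk $D=\{|w-z|\le r\}$ omits $z_0$. The chordal distance satisfies $\sigma(w,w')\le2|w-w'|$ everywhere, and $\sigma(w,w')\ge c|w-w'|$ on $D$ for some $c>0$.

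Given $\rho\in(0,r)$, pick $z_1\in\Omega$ with $|z_1-z|\le\rho/2$. The John arc from $z_1$ to $z_0$ has a subarc which lies in the annulus $\rho\le|w-z|\le r$ and joins its two boundary circles. On this subarc $|w-z_1|\ge\frac12|w-z|$, and therefore
\[
2d(w)\ge\sigma(w,\partial\Omega)\ge\varepsilon\,\sigma(w,z_1)\ge\tfrac12c\,\varepsilon\,|w-z| .
\]
This is \eqref{cone} with $\eta=c\varepsilon/4$.

Suppose now that $f$ is continuous on $\R^2$ and $f\in W^{1,2}(K^c)$. Then $\nabla f$ is integrable on bounded subsets of $K^c$, so Theorem 2 shows that $f$ has a weak gradient on all of $\R^2$. It agrees with the given gradient on $K^c$, and $|K|=0$. Hence $f\in W^{1,2}(\R^2)$, with the same norm as on $K^c$. \qed

\begin{proof}[Proof of Corollary 1]
Let $F$ be the homeomorphism. After rotating the sphere and composing $F$ with a M\"obius map, we may assume $\infty\notin\partial\Omega$ and $F(\infty)=\infty$. Off $K=\partial\Omega$ we have $\|DF\|^2\le AJ_F$ almost everywhere, so for every disk $B$,
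\[
\iint_{B\setminus K}\|DF\|^2\le A\,|F(B)|<\infty .
\]
By Theorem 2, $|K|=0$ and $F\in W^{1,2}_{\loc}(\R^2)$. The inequality $\|DF\|^2\le AJ_F$ now holds almost everywhere in the plane, so $F$ is $A$-quasiconformal. When $A=1$, Weyl's lemma shows that $F$ is a M\"obius map.
\end{proof}

\section{Shadows}

The simplification does not depend on the special geometry of John domains. Let $\Omega$ be a bounded planar domain with boundary $K$. Let $\Gamma$ be a family of curves $[0,1)\to\Omega$ starting at $z_0$, such that each point of $K$ is an accumulation point of one of them. The \emph{shadow} of a Whitney square $Q\subset\Omega$ is the set of points of $K$ at which curves of $\Gamma$ meeting $Q$ accumulate. Let $s(Q)$ be its diameter. Jones and Smirnov \cite{JS} proved that $K$ is removable for $W^{1,2}$ if $\sum s(Q)^2<\infty$.

To recover this, let $f$ be real and continuous with $\nabla f\in L^2(K^c)$, and replace $G(L,M)$ by the graph $G(L)$ of squares whose shadows meet $L$. If a curve of $\Gamma$ accumulates at $z\in K\cap L$, then every square it meets is a vertex. So $G(L)$ is connected, and $f(K\cap L)\subset\overline{a(G(L))}$.

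A square $Q$ belongs to $G(L_y)$ only for $y$ in an interval of length $s(Q)$. Also $b(Q)^2\le C\iint_{Q^*}|\nabla f|^2$, so $\sum s(Q)b(Q)<\infty$ by the Cauchy--Schwarz inequality. Hence $\sum_{Q\in G(L_y)}b(Q)<\infty$ for almost every $y$. Now \eqref{edge} and Lemma \ref{graph} give $|f(K\cap L_y)|=0$, and the argument of Section 5 completes the proof.

\end{document}
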